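\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amsmath,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newcounter{fact}
\newenvironment{claim}{\par\medskip\noindent\refstepcounter{fact}%
(\thefact)\quad\itshape\ignorespaces}{\par\medskip}
\newcommand{\bull}[3]{\mbox{$#1$-$#2$-$#3$}}
\newcommand{\prism}{\overline{C}_6}

\title{\bf Transitive orientations in bull-linear Berge graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bull is a triangle with pendant edges at two of its vertices. Call a graph bull-linear if any two of its induced bulls have at most one common vertex. We prove that a bull-linear Berge graph with no homogeneous set is weakly chordal, or transitively orientable, or the complement of a transitively orientable graph, or else is bull-free and has a homogeneous pair. This extends a theorem of de Figueiredo, Maffray and Villela Maciel, in which antiholes are excluded and the bulls must be disjoint. The statement becomes false if two bulls may share two vertices.
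\end{abstract}

\section{Introduction}

A \emph{hole} is an induced cycle on five or more vertices, and an \emph{antihole} is the complement of a hole. A graph is \emph{Berge} if all its holes and antiholes are even. By the theorem of Chudnovsky, Robertson, Seymour and Thomas~\cite{CRST}, these are exactly the \emph{perfect} graphs, those in which each induced subgraph has equal chromatic number and clique number. They can be coloured in polynomial time, by the ellipsoid method~\cite{GLS} or by the recent walk-counting algorithm of Ahmadi, Kothari and Tang~\cite{AKT}. For some subclasses much more is known, namely how their members are built from classical types of perfect graphs.

One such subclass is defined by the \emph{bull}, the graph made of a triangle $yxz$ and two pendant edges $ry$ and $zs$. We denote it by \bull{r}{yxz}{s} and call $x$ its \emph{nose}. Chv\'atal and Sbihi~\cite{CS} showed that bull-free Berge graphs are perfect, and Reed and Sbihi~\cite{RS} showed how to recognize them. Their structure was studied by de Figueiredo, Maffray and Porto~\cite{FMP} and by de Figueiredo and Maffray~\cite{FM}, and was described completely by Chudnovsky and Penev~\cite{CP}. Colouring algorithms appear in~\cite{FM,Pen}. Everett, de Figueiredo, Klein and Reed~\cite{EFKR} extended the results on perfection and recognition to \emph{bull-reducible} graphs, those whose bulls are pairwise disjoint.

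We need some terminology. All subgraphs are induced. A vertex \emph{sees} its neighbours and \emph{misses} its non-neighbours. A vertex outside a set $B$ is \emph{complete} to $B$ if it sees all of $B$, \emph{anticomplete} to $B$ if it misses all of $B$, and \emph{partial} on $B$ otherwise. A set $B\neq V(G)$ with $|B|\ge2$ is \emph{homogeneous} if no vertex is partial on it, and a graph with no homogeneous set is \emph{prime}. Two disjoint sets $A,A'$ form a \emph{homogeneous pair} if one of them has at least two vertices, at least two vertices lie outside $A\cup A'$, and no vertex outside $A\cup A'$ is partial on $A$ or on $A'$. A graph is \emph{weakly chordal} if it has neither a hole nor an antihole. It is \emph{transitively orientable} if it is the comparability graph of a partial order.

De Figueiredo, Maffray and Villela Maciel~\cite{FMV} proved that a prime bull-reducible Berge graph \emph{with no antihole} is weakly chordal or transitively orientable; the bull-free case is in~\cite{FMP}. To our knowledge, a decomposition of this kind that allows antiholes has been available only for bull-free graphs~\cite{FM,CP}. Our aim is to remove the hypothesis on antiholes, and to determine by how many vertices two bulls may overlap. Say that a graph is \emph{bull-linear} if any two of its bulls share at most one vertex. This class is closed under complementation and contains the bull-reducible graphs. A vertex of a bull-linear graph may lie in arbitrarily many bulls.

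\begin{theorem}\label{main}
Every bull-linear Berge graph $G$ satisfies one of the following:
\begin{enumerate}
\item[(a)] $G$ is weakly chordal;
\item[(b)] $G$ has a homogeneous set;
\item[(c)] $G$ is transitively orientable;
\item[(d)] $G$ contains an antihole and $\overline G$ is transitively orientable;
\item[(e)] $G$ contains a $C_6$ and a $\prism$, is bull-free, and has a homogeneous pair.
\end{enumerate}
\end{theorem}

Without antiholes only (a), (b) and (c) remain, so Theorem~\ref{main} contains the main theorem of~\cite{FMV}. It also shows that allowing bulls creates no new prime graph with both a hole and an antihole: all such graphs fall under (e), and so are among those described in~\cite{CP}. An application to colouring is given in Section~\ref{s:col}. The bound on the overlap is best possible:

\begin{theorem}\label{sharp}
There is a Berge graph with no antihole that has exactly two bulls, which share exactly two vertices, and that satisfies none of (a)--(e).
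\end{theorem}

Theorem~\ref{main} rests on the next two results.

\begin{theorem}\label{to}
A prime bull-linear Berge graph that contains a hole and no $\prism$ is transitively orientable.
\end{theorem}

\begin{theorem}\label{both}
A prime bull-linear Berge graph that contains a hole and a $\prism$ contains a $C_6$, is bull-free, and has a homogeneous pair.
\end{theorem}

\noindent\emph{Proof of Theorem~\ref{main}.} Suppose that (a) and (b) fail. If $G$ has a hole, then Theorem~\ref{to} or~\ref{both} gives (c) or (e). Otherwise $\overline G$ has a hole and no antihole, and Theorem~\ref{to} applied to $\overline G$ gives (d). $\Box$

\medskip

Theorems~\ref{to} and~\ref{sharp} are proved in Section~\ref{s:to}, and Theorem~\ref{both} in Section~\ref{s:both}. The idea of a partition into boxes grown from a shortest hole comes from~\cite{FMP,FMV}. Red paths and blue triples come from~\cite{FMV}, and our removal of caps is a variant of the removal of sensitive vertices there. Lemmas~\ref{types}, \ref{hole} and~\ref{wheel} extend facts known for bull-reducible graphs~\cite{EFKR,FMV}, the last of which goes back to~\cite{RS}. In place of the orientation rules of~\cite{FMV} we study a shortest forcing chain. The only earlier result used in the proofs of the four theorems is Lemma~\ref{gallai}.

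\section{Some lemmas}\label{s:lem}

An \emph{arc} $(p,q)$ is an edge directed from its \emph{tail} $p$ to its \emph{head} $q$. If $q$-$p$-$q'$ is a chordless path, then $(p,q)$ and $(p,q')$ \emph{force} each other, and so do $(q,p)$ and $(q',p)$. A \emph{chain} is a sequence of arcs, each forcing the next. A graph is \emph{linked} if any two edges have orientations that are joined by a chain.

\begin{lemma}[Gallai~\cite{Gal}; see also {\cite[Chapter 5]{Gol}}]\label{gallai}
A graph is transitively orientable if and only if no chain joins an arc to its reverse. Every prime graph is linked.
\end{lemma}

From now on, except in the proof of Theorem~\ref{sharp}, $G$ is a bull-linear Berge graph. A \emph{second bull} means a bull that differs from one already found and shares at least two vertices with it. Finding one is a contradiction.

Let $t$ be a vertex outside a set $B$. A \emph{red path} for $t$ in $B$ is a chordless path $u$-$v$-$w$ in $B$ such that $t$ sees $u,v$ and misses $w$. A \emph{blue triple} for $t$ in $B$ is a triple $(u,v,w)$ in $B$ whose only edge is $uv$, such that $t$ sees $u$ and misses $v,w$. A vertex \emph{splits} an edge $uv$ if it is partial on $\{u,v\}$. Two vertices \emph{cross} on $uv$ if both split it, one seeing $u$ and the other $v$. The \emph{type} of a vertex $t$ outside a bull $W$ is $N(t)\cap W$.

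\begin{lemma}\label{types}
Let $W$ be a bull \bull{r}{yxz}{s}, and let $t$ be partial on $W$. Up to the symmetry of $W$, the type of $t$ is one of
\[
\{r\},\quad \{r,z\},\quad \{x,y\},\quad \{r,x,y\},\quad \{r,y,z\},\quad \{r,s,x,y\}.
\]
In particular, if $t$ sees the nose then it sees $y$ or $z$. Moreover, $t$ has a red path or a blue triple in $W$.
\end{lemma}
\emph{Proof.} We go through the other types, up to symmetry. With $\{y\}$, $\{r,y\}$, $\{y,z\}$, $\{x,y,z\}$, $\{r,x,z\}$ or $\{r,x,y,z\}$, substituting $t$ for one of $r,x,y$ gives a second bull. With $\{r,s\}$ or $\{r,s,x\}$, the vertices $t,r,y,z,s$ induce a $C_5$. With $\{x\}$ or $\{r,x\}$ there is a second bull \bull{t}{xyz}{s}, and with $\{r,s,y\}$ or $\{r,s,y,z\}$ there is a second bull \bull{s}{try}{x}. For the first two types of the statement, $(r,y,s)$ is blue. For the other four, one of $x$-$y$-$r$, $r$-$y$-$z$, $y$-$z$-$s$ is red. $\Box$

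\medskip

For a bull $W$ written as \bull{r}{yxz}{s}, let $X$, $E$ and $F$ be the sets of vertices of type $\{x,y\}$, $\{s,y,z\}$ and $\{s,y\}$ respectively. By Lemma~\ref{types}, the vertices other than $r$ that see $y$ and miss $r$ form the set
\[
U(W)=X\cup\{x\}\cup\{z\}\cup E\cup F.
\]
Let $S(W)$ be the set of arcs from $X\cup\{z\}$ to $x$ and from $\{z\}\cup F$ to $E$.

\begin{lemma}\label{arcs}
(a) Two of the sets $X,\{x\},\{z\},E,F$ are completely adjacent if they are consecutive in this list, and have no edge between them otherwise. Hence a chain inside $U(W)$ that starts in $S(W)$ stays in $S(W)$.

(b) Let $t\notin W$ see $r$, and suppose that $t$ sees $z$ if it sees $x$. Then, whenever $t$ sees the head of an arc of $S(W)$, it sees its tail.
\end{lemma}
\emph{Proof.} (a) If $p\in X$ sees $q\in E\cup F$, then \bull{r}{ypq}{s} is a second bull. If $e\in E$ misses $f\in F$, then \bull{x}{zes}{f} is a second bull. The other adjacencies are given by the types. The statement on chains follows, since $S(W)$ makes the five sets alternately sources and sinks.

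(b) A red path for $t$ in $U(W)$ forms a bull with $r$ and $t$, so it contains neither $x$ nor $z$. Therefore, if $t$ sees $x$ and $z$, it sees all of $X\cup E$, and also all of $F$ when $E\neq\emptyset$. Now let $t$ miss $x$; we show that it misses all of $E$. If $t$ sees $e\in E$, then it misses $z$, as $e$-$z$-$x$ is not red. So $t$ has type $\{r\}$, and \bull{t}{esz}{x} is a second bull. $\Box$

\medskip

The vertices of a hole of length $\ell$ are denoted in cyclic order by $v_i$, with $i$ taken modulo $\ell$. As $\ell$ is even, each has a parity. A \emph{wheel} is a hole together with a vertex complete to it. A \emph{cap} is a vertex whose neighbours on some hole are exactly two consecutive vertices.

\begin{lemma}\label{hole}
Let $t$ be partial on a hole $C$. Then the neighbours of $t$ on $C$ all have the same parity, or are two consecutive vertices, or are $v_{i-1},v_i,v_{i+1}$ and at most one of $v_{i-3},v_{i+3}$, for some $i$.
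\end{lemma}
\emph{Proof.} If no two neighbours are consecutive, they have the same parity because there is no odd hole. So let $t$ see $v_1,\dots,v_k$ and miss $v_0,v_{k+1}$, with $k\ge2$. If $k=2$, then $t$ is the nose of \bull{v_0}{v_1tv_2}{v_3}, and by Lemma~\ref{types} it has no other neighbour on $C$. If $k\ge4$, then \bull{v_0}{v_1v_2t}{v_4} is a bull. For $k=4$ there is a second bull \bull{v_5}{v_4v_3t}{v_1}, and for $k\ge5$ the type of $v_5$ contradicts Lemma~\ref{types}. Finally let $k=3$. Each further neighbour $v_j$, where $5\le j\le\ell-1$, gives a bull \bull{v_0}{v_1v_2t}{v_j} if $j\le\ell-2$, and a bull \bull{v_4}{v_3v_2t}{v_j} if $j\ge6$. At most one of all these bulls exists. So there is at most one such $j$, and it is $5$ or $\ell-1$. $\Box$

\begin{lemma}\label{wheel}
If $G$ is prime, then it contains no wheel.
\end{lemma}
\emph{Proof.} Suppose that the set $T$ of vertices complete to a hole $C$ is not empty, and let $H$ be the component of $G-T$ containing $C$. Since $H$ is not homogeneous, some $t\in T$ misses some $p\in H$. Choose $p$ at minimum distance from $C$ in $H$.

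If the distance is $1$, let $v_i,\dots,v_j$ be a longest run of consecutive neighbours of $p$. By Lemma~\ref{hole}, \bull{p}{v_jv_{j+1}t}{v_{j+3}} and \bull{p}{v_iv_{i-1}t}{v_{i-3}} are distinct bulls. If the distance is $2$, let $u\in H$ be a neighbour of $p$ that is partial on $C$. The complement of $C$ is $2$-edge-connected, so there are two non-adjacent pairs $v,w\in C$ such that $u$ sees $v$ and misses $w$. Each gives a bull \bull{p}{uvt}{w}. If the distance is larger, let $p$-$u$-$v$ begin a shortest path to $C$ in $H$. By Lemma~\ref{hole}, $v$ misses two vertices $w\in C$, and each gives a bull \bull{p}{uvt}{w}. In all cases two bulls contain $p$ and $t$, a contradiction. $\Box$

\begin{lemma}\label{cap}
Suppose that $G$ has a cap $x$ and contains no wheel.

(a) If $G$ is connected and linked, then so is $G-x$. If $G-x$ is transitively orientable, then so is $G$.

(b) If $G$ is prime, then it contains no $\prism$.
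\end{lemma}
\emph{Proof.} Let $q',q,r,y,z,s$ be consecutive vertices of a hole on which $x$ sees only $y,z$. Types refer to the bull \bull{r}{yxz}{s}.

Suppose that a vertex $t$ sees $r$ and $y$. By Lemma~\ref{hole} there are three cases. If $t$ misses $q,z$, then \bull{q}{rty}{z} is a second bull. If $t$ sees $z$ and misses $q,s$, then it misses $x$ by Lemma~\ref{types}, and \bull{q}{rty}{x} is a second bull. If $t$ sees $q$ and misses $q',z$, then it sees $x$ by Lemma~\ref{types}, and \bull{q'}{qrt}{x} is a second bull. So $r,y$ have no common neighbour, and by symmetry neither do $s,z$. The non-empty types that remain are
\[
\{r\},\quad\{s\},\quad\{r,z\},\quad\{s,y\},\quad\{x,y\},\quad\{x,z\}.
\]

(a) Let $Y$ consist of $z$ and the vertices of type $\{x,y\}$, and let $Z$ consist of $y$ and the vertices of type $\{x,z\}$. Then $N(x)=Y\cup Z$. Every $p\in Y$ sees every $p'\in Z$, or else \bull{r}{ypx}{p'} is a second bull. So $N(x)$ is connected and $x$ is not a cut-vertex. A non-neighbour of $x$ that sees $y$ is $r$ or has type $\{s,y\}$, so it misses all of $Y$ by Lemma~\ref{arcs}(a). Likewise, a non-neighbour of $x$ that sees $z$ misses all of $Z$.

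Map the arcs of $G$ to arcs of $G-x$ by replacing the end $x$, if present, with $y$ when the other end is in $Y$, and with $z$ when it is in $Z$. By the previous paragraph, arcs that force each other have images that force each other. The map commutes with reversal and fixes the arcs of $G-x$. With Lemma~\ref{gallai}, this proves (a).

(b) Consider a $\prism$ with triangles $a_1a_2a_3$, $b_1b_2b_3$ and edges $a_ib_i$. Lemmas~\ref{hole} and~\ref{wheel}, applied in $\overline G$, give the following fact, which holds for every $\prism$ in a prime bull-linear Berge graph.
\begin{claim}\label{dom}
Every vertex sees two of the $a_i$ or two of the $b_i$. A vertex that misses two vertices $b_i,b_j$ sees $a_i$ and $a_j$.
\end{claim}
Say $y$ sees $b_1,b_2$. As $r,y$ have no common neighbour, $r$ is different from $b_1,b_2$ and misses them. So $r$ sees $a_1,a_2$, which are therefore different from $y$ and have type $\{r\}$ or $\{r,z\}$. In particular they miss $x,y,s$, and so $x\notin\{b_1,b_2\}$. The only common neighbour of $y,z$ is $x$, so $z$ is different from $b_1,b_2$ and misses them. Now $z$ sees $a_1$, or else \bull{z}{yb_2b_1}{a_1} is a second bull, and likewise $z$ sees $a_2$. By its type, $b_1$ misses some $w\in\{x,s\}$. Then \bull{w}{za_2a_1}{b_1} is a second bull. $\Box$

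\medskip

A \emph{handle} of a set $B$ is a pair $(a,b)$ of adjacent vertices such that $a$ is complete and $b$ is anticomplete to $B$. For a vertex $t$ partial on $B$, a handle yields three kinds of bulls:
\begin{itemize}
\item \bull{b}{avu}{t}, if $t$ misses $a,b$, and $uv$ is an edge of $B$ with $t$ seeing $u$ and missing $v$;
\item \bull{b}{tuv}{w}, if $t$ sees $b$ and has a red path $u$-$v$-$w$ in $B$;
\item \bull{t}{uva}{w}, if $t$ misses $a$ and has a blue triple $(u,v,w)$ in $B$.
\end{itemize}

\begin{lemma}\label{double}
Let $B$ be a connected set with disjoint handles $(a,b)$ and $(c,d)$. A vertex that is partial on $B$ and misses $a,c$ sees $b$ or $d$, and has no red path and no blue triple in $B$. If two such vertices cross on an edge of $B$, then they are adjacent, both see $b$ and $d$, and $G$ contains a $\prism$.
\end{lemma}
\emph{Proof.} Let $t$ be such a vertex. If $t$ misses $b,d$, or has a blue triple, then the two handles give two bulls of the first, or of the third, kind. If it has a red path $u$-$v$-$w$, then each handle gives a bull of the first or second kind through $t,v,w$. Each case is a contradiction.

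Let $t,t'$ cross on $uv$, with $t$ seeing $u$. If $t$ misses $b$, then $t'$ sees the nose of \bull{b}{avu}{t} and misses $a,u$, contrary to Lemma~\ref{types}. So, by symmetry, $t,t'$ both see $b,d$. They are adjacent since $b,t,u,v,t'$ do not induce a $C_5$. Thus $a,u,v,b,t,t'$ induce a $\prism$. $\Box$

\section{Transitive orientations}\label{s:to}

Let $\mathcal B$ be the class of connected bull-linear Berge graphs that have a hole, no wheel and no cap. Let $G\in\mathcal B$, and let $C$ be a shortest hole of $G$, of length $\ell$. A vertex is \emph{central} if it has at least two neighbours on $C$, and \emph{peripheral} otherwise. By Lemma~\ref{hole} and the minimality of $\ell$, a central vertex is of one of two kinds:
\begin{itemize}
\item an \emph{$i$-vertex}, whose neighbours on $C$ are $v_{i-1},v_{i+1}$ and possibly $v_i$;
\item a \emph{hub}, which sees all the vertices of $C$ of one parity, and no other vertex of $C$ except possibly one when $\ell=6$.
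\end{itemize}
Thus $v_i$ is an $i$-vertex, and substituting any $i$-vertex for $v_i$ gives a shortest hole. A central vertex is \emph{even} if it sees at least two odd vertices of $C$, and \emph{odd} otherwise.

Let $L_0$ be the set of even central vertices, and let the \emph{level} $L_j$ be the set of vertices at distance $j$ from $L_0$. The odd central vertices lie in $L_1$. A \emph{parent} of a vertex of $L_j$ is a neighbour of it in $L_{j-1}$. A \emph{box} is a component of a level $L_j$, and it has the parity of $j$. An edge is \emph{flat} if it lies in a box; every other edge joins an even box to an odd box. A box is \emph{crossed} if two vertices outside it cross on one of its edges.

\begin{theorem}\label{box}
The boxes of a graph in $\mathcal B$ have the following properties.
\begin{enumerate}
\item[(i)] The vertices of a box are all central or all peripheral.
\item[(ii)] Each central box $B$ has an index $i$ such that $(v_{i+1},v_{i+2})$ and $(v_{i-1},v_{i-2})$ are handles of $B$, and every vertex partial on $B$ misses $v_{i-1},v_{i+1}$. The box of $v_i$ has index $i$. We call these two handles standard, and we call $v_{i-1},v_{i+1}$ the supports of $B$.
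\item[(iii)] A peripheral box $B\subseteq L_j$ is not crossed and has a support, meaning a vertex of $L_{j-1}$ complete to $B$. If $a$ is a support of $B$ and $b$ is a support of the box of $a$, then $(a,b)$ is a handle of $B$, which we call standard.
\end{enumerate}
Moreover, let $(a,b)$ be a standard handle of a box $B$, and let $t$ be partial on $B$.
\begin{enumerate}
\item[(iv)] If $t$ sees $a$, then $t$ sees $b$, misses exactly one vertex of $B$, and has no red path in $B$.
\item[(v)] If $t$ sees $b$ and has a red path $u$-$v$-$w$ in $B$, then no vertex outside $B$ sees $t,u$ and misses $v$.
\end{enumerate}
\end{theorem}
\emph{Proof.} The first four claims hold for every shortest hole, and also with the parities exchanged.
\begin{claim}\label{per1}
No peripheral vertex sees both an even central vertex and an odd vertex of $C$.
\end{claim}
Suppose that a peripheral vertex $z$ sees $v_1$ and an even central vertex $p$. Then $p\notin C$. If $p$ is an $i$-vertex, substitute it for $v_i$. On the new hole $z$ has exactly two neighbours, of opposite parities, so $z$ is a cap by Lemma~\ref{hole}. Hence $p$ is a hub. If $p$ misses $v_0,v_2$, then \bull{v_2}{v_1zp}{v_{-1}} and \bull{v_0}{v_1zp}{v_3} are bulls. If $p$ sees $v_0$, say, then \bull{v_2}{v_1zp}{v_{-1}} and \bull{z}{pv_0v_{-1}}{v_{-2}} are bulls. This proves~(\ref{per1}).
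\begin{claim}\label{per2}
No peripheral vertex sees both an even central vertex and an odd central vertex.
\end{claim}
Suppose that a peripheral vertex $z$ sees an even central $p$ and an odd central $q$. By~(\ref{per1}), $z$ has no neighbour on $C$. If $p$ sees an even $v_i$, then \bull{z}{pv_iv_{i+1}}{v_{i+2}} and \bull{z}{pv_iv_{i-1}}{v_{i-2}} are bulls. So $p$ sees no even $v_i$, and likewise $q$ sees no odd $v_i$. Then $p$ sees $q$, since otherwise $C\cup\{p,q,z\}$ has an odd cycle and no triangle, and so has an odd hole. If $p$ is an $i$-vertex, substitute it for $v_i$; for the new hole $q$ is odd central, and $z$ contradicts~(\ref{per1}). So $p$ is a hub, and similarly so is $q$. But then \bull{v_1}{pzq}{v_4} and \bull{v_3}{pzq}{v_0} are bulls. This proves~(\ref{per2}), and (i) follows.
\begin{claim}\label{index}
No box contains an $i$-vertex and a $j$-vertex with $i\neq j$.
\end{claim}
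Suppose that a box, say even, contains such a pair, and let $p$-$h_1$-$\cdots$-$h_k$-$p'$ be a shortest path in the box between any such pair. Its interior vertices are hubs. Substitute the $i$-vertex $p$ for $v_i$. If $k=0$, then the neighbours of the $j$-vertex $p'$ on the new hole are $p,v_{j-1},v_{j+1}$ and possibly $v_j$, contrary to Lemma~\ref{hole}. So $p$ misses $p'$, and we can also substitute $p'$ for $v_j$. The odd vertices of the hole are unchanged, and hence so are the even central vertices and their kinds. We may therefore assume that $p,p'\in C$.

As the hub $h_1$ sees $p$, we have $\ell=6$ and $k\ge2$; say $p=v_0$ and $p'=v_2$. The hubs $h_1,h_k$ miss $v_4$, and if $k\ge3$ then so does $h_2$, by the minimality of $k$. Hence \bull{v_0}{h_1h_2v_3}{v_4} is a bull. A second bull is \bull{v_2}{h_2h_1v_5}{v_4} if $k=2$, and \bull{v_0}{h_1h_2v_3}{v_2} if $k\ge3$. This proves~(\ref{index}).

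\medskip

Give a central box $B$ the index $i$ if it contains an $i$-vertex, and any index $i$ of its own parity if it contains only hubs. Then $v_{i-1},v_{i+1}$ are complete to $B$, and every $v_j\neq v_i$ of the parity of $i$ is anticomplete to $B$.
\begin{claim}\label{cpart}
A vertex partial on a central box of index $i$ misses $v_{i-1}$ and $v_{i+1}$.
\end{claim}
Let $i=0$, and suppose that a vertex $t$ outside the box sees $v_1$ and $u$ and misses $u'$, where $uu'$ is an edge of the box. By~(\ref{per1}), $t$ is central. So it is odd and lies in the box of $v_1$; thus it sees $v_2$ and misses $v_{-1},v_3$. It misses $v_{-2}$, or else $t,v_{-2},v_{-1},u',v_1$ induce a $C_5$. So \bull{v_{-2}}{v_{-1}u'u}{t} is a bull. Also $t$ is not a hub, so it misses $v_4$. Now $u'$ sees $v_3$, or else \bull{v_3}{v_2tv_1}{u'} is a second bull; and $u$ sees $v_3$, or else $u',v_3,v_2,t,u$ induce a $C_5$. Then \bull{v_4}{v_3u'u}{t} is a second bull. This proves~(\ref{cpart}) and~(ii).

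\medskip

We prove (iii) by induction on $j\ge1$. Note that a support of a box of $L_{j-1}$ misses every peripheral vertex of $L_j$. For $j=1$ this is~(\ref{per1}), and for $j\ge2$ such a support lies in $L_{j-2}$. This gives the last sentence of (iii).
\begin{claim}\label{split}
If a peripheral vertex $v\in L_j$ splits an edge $pp'$ of $L_{j-1}$, then some bull contains $p,p',v$, and no other peripheral vertex of $L_j$ splits $pp'$.
\end{claim}
The box of $pp'$ has a standard handle $(a,b)$ such that $v$ misses $a$ and $b$. Indeed, $v$ misses every support $a$. If $j\le2$ there are two choices for $b$ on $C$, and $v$ misses one of them; if $j\ge3$ then $b\in L_{j-3}$. So $a,b,p,p',v$ induce a bull. Another such vertex $v$ would give a second bull. This proves~(\ref{split}).
\begin{claim}\label{parent}
Adjacent peripheral vertices $u,v\in L_j$ have a common parent.
\end{claim}
Suppose not. We build two descending paths from $p_j=u$ and $q_j=v$. Suppose that $p_i,q_i\in L_i$ are both peripheral. If they have a common parent, add it and stop. Otherwise add a parent $p_{i-1}$ of $p_i$ and a parent $q_{i-1}$ of $q_i$; these are non-adjacent by~(\ref{split}) for level $i$. Repeat this as long as both new vertices are peripheral.

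If the paths do not meet, we reach a level $i\le1$ where $p_i$ or $q_i$ is central. If one of them is peripheral, add a parent of it. The paths now end at central vertices $p,q$, whose boxes have indices $h,h'$ say. Add a component of $C-\{v_h,v_{h'}\}$. It contains a neighbour of $p$ and a neighbour of $q$, and no vertex of their boxes.

In both cases the chosen vertices lie in $L_0\cup\dots\cup L_j$, their only flat edge is $uv$, and they contain a path from $u$ to $v$ that avoids this edge. That path is even, so there is an odd cycle. A triangle must contain a flat edge, so it would consist of $u,v$ and a common parent. Hence there is no triangle, and $G$ has an odd hole. This proves~(\ref{parent}).
\begin{claim}\label{nocross}
A peripheral box $B\subseteq L_j$ is not crossed.
\end{claim}
Suppose that $t,t'\notin B$ cross on an edge $uv$ of $B$, with $t$ seeing $u$. Let $a$ be a common parent of $u,v$, and let $b$ be any support of the box of $a$. If $t$ or $t'$ sees $a$, then it lies in $L_{j-1}$, hence in the box of $a$, and sees $b$. Suppose that $t$ misses $b$. Then \bull{b}{avu}{t} is a bull, and $t'$ sees $a$ by Lemma~\ref{types}. So $v$ splits the flat edge $at'$, and (\ref{split}) gives a second bull. Thus $t$, and likewise $t'$, sees every such $b$. It follows that $t,t'\in L_{j-1}$; when $j=1$, this is because they see two odd vertices of $C$. They are adjacent, or else $b,t,u,v,t'$ induce a $C_5$. Now $u$ and $v$ both split $tt'$, contrary to~(\ref{split}). This proves~(\ref{nocross}).
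\begin{claim}\label{support}
A peripheral box $B\subseteq L_j$ has a support.
\end{claim}
Choose $a\in L_{j-1}$ and a component $K$ of $N(a)\cap B$ with $|K|$ maximum, and suppose that $K\neq B$. Some $w\in B-K$ has a neighbour in $K$, and $a$ misses $w$. Let $a'$ be a parent of $w$. By~(\ref{nocross}), $a'$ sees every neighbour of $w$ in $K$. By maximality $a'$ misses some $k\in K$, and so $k$ misses $w$. Hence $K$ has an edge $uv$ such that $w$ sees $v$ and misses $u$. Let $b,b'$ be supports of the boxes of $a,a'$. Then \bull{b}{auv}{w} is a bull. The vertex $a'$ sees $v$ and $w$. It also sees $u$, or else \bull{b'}{a'wv}{u} is a second bull. So $k\neq u,v$. Since $k$ sees $a$ and misses $b,w$, it has type $\{a,u\}$. Then \bull{b'}{a'vu}{k} is a second bull. This proves~(\ref{support}) and~(iii).

\medskip

For a central box, (iv) and (v) are vacuous by (ii) and Lemma~\ref{double}. So let $B\subseteq L_j$ be peripheral. If $t$ sees $a$, then it lies in the box of $a$ and sees $b$. Every non-neighbour of $t$ in $B$ splits $at$, so by~(\ref{split}) there is only one, say $w$, and some bull contains $a,t,w$. A red path $u$-$v$-$w$ would give a second bull \bull{b}{tuv}{w}. This proves (iv).

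In (v), \bull{b}{tuv}{w} is a bull, and $t$ misses $a$ by (iv). We have $t\in L_{j-1}$. This is clear if $j\ge2$, as $b\in L_{j-2}$. If $j=1$, then $t$ also sees the other support $d$ of the box of $a$, or else \bull{d}{awv}{t} is a second bull; so $t\in L_0$. A vertex $t'\notin B$ that sees $t$ and $u$ therefore lies in $L_{j-1}$. If it misses $v$, then (\ref{split}) gives a second bull through $t,t',v$. $\Box$

\begin{lemma}\label{orient}
If $G\in\mathcal B$ is linked and no box is crossed, then $G$ is transitively orientable.
\end{lemma}
\emph{Proof.} A vertex outside a box $B$ \emph{directs} an arc $(u,v)$ of $B$ if it sees $u$ and misses $v$. Let $O$ consist of the arcs from even boxes to odd boxes, the directed arcs of even boxes, and the reverses of the directed arcs of odd boxes. As no box is crossed, $O$ does not contain two opposite arcs. An edge with no orientation in $O$ is \emph{dull}. Thus a dull edge lies in a box and is split by no vertex outside that box.

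Suppose that $G$ is not transitively orientable. Since $G$ is linked and $O\neq\emptyset$, Lemma~\ref{gallai} gives a chain $e_0,\dots,e_m$ such that $e_0$ and the reverse of $e_m$ are in $O$. Take $m$ minimum. Then $m\ge1$, none of $e_1,\dots,e_m$ is in $O$, and $e_1,\dots,e_{m-1}$ are dull. Every arc forced by a non-flat arc of $O$ is in $O$. So $e_0$ is flat, and similarly so is $e_m$; hence the chain lies in one box $B$. Reversing all its arcs if $B$ is odd, we may assume that some vertex $t$ directs $e_0$, that some vertex $t'$ directs the reverse of $e_m$, and that none of $e_1,\dots,e_m$ is directed. Reading the chain backwards with all arcs reversed exchanges the roles of $t$ and $t'$. Let $(a,b)$ be a standard handle of $B$.
\begin{claim}\label{seeb}
Both $t$ and $t'$ see $b$.
\end{claim}
Suppose that $t$ misses $b$, and let $e_0=(z,x)$. By (iv), $t$ misses $a$, so \bull{b}{axz}{t} is a bull $W$. As $B\subseteq U(W)$, Lemma~\ref{arcs}(a) gives $e_m\in S(W)$. The vertex $t$ sees the tail of every arc of $S(W)$ whose head it sees, so $t'\neq t$. Then $t'$ sees $b$, or else it would likewise lie in a bull with $a,b$. As $B$ is not crossed, $t'$ sees $z$ if it sees $x$. But $t'$ sees the head of $e_m$ and misses its tail, contrary to Lemma~\ref{arcs}(b). This proves~(\ref{seeb}).
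\begin{claim}\label{head}
The arcs $e_0,e_1$ have the same head, and $e_{m-1},e_m$ have the same tail.
\end{claim}
By symmetry, suppose that $e_0=(v,w)$ and $e_1=(v,u)$. Since $e_1$ is not directed, $t$ sees $u$. So $u$-$v$-$w$ is red, \bull{b}{tuv}{w} is a bull $W$, and $e_1\in S(W)$. As $t$ splits no dull edge of $B$, the arcs $e_1,\dots,e_{m-1}$ lie in $N(t)\cap B\subseteq U(W)$, and hence belong to $S(W)$.

If $t$ misses an end of $e_m$, then $m\ge2$ and $e_{m-1},e_m$ form a red path for $t$. This path is $u$-$v$-$w$, since any other gives a second bull. Then $e_{m-1}=(v,u)$ and $e_m=e_0$, a contradiction. So $t$ sees both ends of $e_m$; thus $e_m\in S(W)$ and $t'\neq t$. By Lemma~\ref{arcs}(b), $t'$ sees $u$ and misses $v$. By Lemma~\ref{types} it sees $t$, contrary to (v). This proves~(\ref{head}).

\medskip

In particular $m\ge2$. Let $Q$ be the set of ends of $e_1,\dots,e_{m-1}$, let $w$ be the tail of $e_0$, and let $w'$ be the head of $e_m$. Then $t$ sees $w$ and $t'$ sees $w'$. Since $Q$ is connected by dull edges, $t$ and $t'$ are anticomplete to $Q$. So they miss $a$ by (iv), and $w,w'\notin Q$.
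\begin{claim}\label{ww}
The vertices $w,w'$ do not cross on any edge with both ends in $Q$.
\end{claim}
Suppose that they cross on $gh$, with $w$ seeing $g$. If $w$ sees $w'$, then, as $B$ is not crossed, one of $t,t'$ sees both. For that vertex $w'$-$w$-$g$ and $w$-$w'$-$h$ are red, which gives two bulls through $b,w,w'$. If $w$ misses $w'$, then $t$ misses $w'$ and $t'$ misses $w$, as there is no $C_5$. Then \bull{t}{wga}{w'} and \bull{t'}{w'ha}{w} are bulls. This proves~(\ref{ww}).

\medskip

Put $P=N(w)\cap Q$ and $M=Q-P$, and define $P',M'$ in the same way from $w'$. The arc $e_1$ goes from $M$ to $P$. The arc $e_{m-1}$ goes from $P'$ to $M'$, so by~(\ref{ww}) it does not go from $M$ to $P$. If $P$ and $M$ were completely adjacent, a chain in $Q$ could not leave the arcs from $M$ to $P$. So some $v\in P$ misses some $u\in M$. Then \bull{t}{wva}{u} is a bull, and consequently $vu$ is the only non-edge between $P$ and $M$.

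The vertex $v$ has no neighbour $p\in P$, or else \bull{t}{wvp}{u} is a second bull. There is no chordless path $u$-$p$-$q$ in $M$, or else \bull{w}{vqp}{u} is a second bull. Therefore the arcs from $M$ to $P$, together with the arcs from $M$ to $u$, form a set that is closed under forcing inside $Q$. So $e_{m-1}$ goes from $M$ to $u$. It follows that $u\in M'$ and that $M\cap P'\neq\emptyset$, whence $w\neq w'$.

Symmetrically, there is a unique non-edge $v'u'$ with $v'\in P'$ and $u'\in M'$, there is a bull \bull{t'}{w'v'a}{u'}, and $u'\in M$. The two bulls are distinct and share $a$, so $u,v,u',v'$ are distinct. Since $v$ misses $u\in M'-\{u'\}$, we have $v\in M'$; likewise $v'\in M$. As $v'\neq u$, the vertices $v,v'$ are adjacent. Then $w,w'$ cross on $vv'$, contrary to~(\ref{ww}). $\Box$

\subsection*{Proof of Theorem~\ref{to}}

A prime graph with a hole is connected. By Lemmas~\ref{gallai} and~\ref{wheel}, it suffices to show that $G$ is transitively orientable whenever it is connected and linked and has a hole, no wheel and no $\prism$. We use induction on $|V(G)|$. If $G$ has a cap $x$, then $G-x$ still has a hole, and the result follows from Lemma~\ref{cap}(a) and the induction hypothesis. Otherwise $G\in\mathcal B$. No peripheral box is crossed, by (iii), and no central box is crossed, by (ii) and Lemma~\ref{double}. So Lemma~\ref{orient} applies. $\Box$

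\subsection*{Proof of Theorem~\ref{sharp}}

Let $J$ consist of a chordless path $p_1$-$p_2$-$p_3$-$p_4$ and three vertices $a,x,x'$ whose neighbourhoods are $\{p_1,p_2,p_3,p_4\}$, $\{p_2,p_3,p_4\}$ and $\{p_1,p_2,p_3\}$ respectively. Form $G$ from $J$ and a disjoint $C_6$ by joining $a$ to one vertex $b$ of the $C_6$.

In $\overline J$ the vertices $p_2,p_3$ have degree one and $a,x,x'$ form a triangle, so $J$ is weakly chordal. As $ab$ is a bridge, the $C_6$ is the only hole of $G$, and there is no antihole. Up to symmetry, the triangles of $G$ are $ap_1p_2$, $ap_2p_3$, $xp_2p_3$ and $xp_3p_4$. The vertices with exactly one neighbour in these triangles form the sets $\{b,p_4,x\}$, $\{b\}$, $\{p_1\}$ and $\{x'\}$ respectively. So the only bulls are \bull{b}{ap_1p_2}{x} and \bull{b}{ap_4p_3}{x'}, and they share exactly $a,b$.

Start from the $C_6$, which is prime, and add $a,p_1,x',p_4,x,p_2,p_3$ in this order. Each new vertex is partial on the set of earlier ones and is a twin of none of them, so $G$ is prime. Finally,
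\[
(p_2,p_3),\ (p_2,p_1),\ (p_2,x),\ (p_2,a),\ (b,a),\ (p_3,a),\ (p_3,x'),\ (p_3,p_4),\ (p_3,p_2)
\]
is a chain, so $G$ is not transitively orientable. $\Box$

\section{Graphs with a hole and an antihole}\label{s:both}

\emph{Proof of Theorem~\ref{both}.} By Lemmas~\ref{wheel} and~\ref{cap}(b), $G\in\mathcal B$. Since $\prism$ is not transitively orientable, Lemma~\ref{orient} shows that some box is crossed, and this box is central by (iii). Let $(a,b),(c,d)$ be its standard handles, and let $w,w'$ be vertices outside it that cross on its edge $uu'$, with $w$ seeing $u$. By (ii) and Lemma~\ref{double}, $w,w'$ are adjacent, see $b,d$ and miss $a,c$. So $u,a,b,w',d,c$ induce a $C_6$.

We now take this hole as $C$, with $v_0,\dots,v_5$ in the order just given, and use its boxes. Then $u,u'$ lie in the box $H$ of $v_0$, with standard handles $(a,b),(c,d)$, and $w,w'$ lie in the box $H'$ of $v_3$, with standard handles $(b,a),(d,c)$.

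Consider pairs of connected sets $A,A'$ with $\{u,u'\}\subseteq A\subseteq H$ and $\{w,w'\}\subseteq A'\subseteq H'$. Call a non-empty proper subset $X$ of $A$ \emph{free} if a new vertex with neighbourhood $X$ would have no red path and no blue triple in $A$, and would cross no vertex of $A'$ on an edge of $A$. Free subsets of $A'$ are defined symmetrically. The pair $\{u,u'\},\{w,w'\}$ has no free set. Choose a maximal pair $A,A'$ with no free set.
\begin{claim}\label{pair}
The sets $A,A'$ form a homogeneous pair, and every vertex outside $A\cup A'$ is complete to $A$ or to $A'$.
\end{claim}
Suppose first that some $t\in H-A$ is partial on $A$. By maximality the pair $A\cup\{t\},A'$ has a free set. Since $A,A'$ has none, this set is $A$ or $\{t\}$. It is not $A$, because $t$ splits an edge of $A$, which gives a red path. So $\{t\}$ is free. Put $P=N(t)\cap A$ and $M=A-P$. As $\{t\}$ yields no blue triple, $P$ and $M$ are completely adjacent. So $M$ yields no red path and no blue triple in $A$. As $M$ is not free, some $q\in A'$ sees a vertex $p\in P$ and misses a vertex $p'\in M$. As $\{t\}$ is free, $q$ sees $t$. Then $t$-$p$-$p'$ is a red path for $q$ in $H$, contrary to Lemma~\ref{double}. So no vertex of $H-A$ is partial on $A$, and likewise no vertex of $H'-A'$ is partial on $A'$.

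Suppose next that some $t\notin H\cup A'$ is partial on $A$. It has no red path and no blue triple in $A$, and $N(t)\cap A$ is not free. So $t$ crosses some $q\in A'$ on an edge $pp'$ of $A$. By Lemma~\ref{double}, $t$ sees $q,b,d$. Hence $t\in H'$, and $t$ is complete to $A'$. As before, one of $A'$ and $\{t\}$ must be free for the pair $A,A'\cup\{t\}$. But neither is, since $p,p'$ cross on $tq$.

By symmetry, and since $a,b,c,d\notin A\cup A'$, the pair is homogeneous. By~(\ref{dom}), applied to the triangles $auu'$ and $bww'$, every vertex sees one of $u,u',w,w'$. This proves~(\ref{pair}).
\begin{claim}\label{clean}
No vertex outside a box has a red path or a blue triple in it. Two vertices outside a box that cross on one of its edges are adjacent.
\end{claim}
For central boxes this is Lemma~\ref{double}. A peripheral box $B$ is not crossed. By~(\ref{pair}), either $B\subseteq L_1$, with standard handles $(u,a),(u',c)$, or $B\subseteq L_2$, with standard handles $(w,b),(w',d)$. For a partial vertex that sees the first vertex of one of these handles, apply (iv). For any other partial vertex, apply Lemma~\ref{double}. This proves~(\ref{clean}).

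\medskip

It remains to show that $G$ is bull-free. Suppose that $W$ is a bull \bull{r}{yxz}{s}.
\begin{claim}\label{yz}
The edge $yz$ is not flat.
\end{claim}
Suppose that it lies in a box $B$. As $r,s$ are non-adjacent and cross on $yz$, we may assume by~(\ref{clean}) that $r\in B$. Then $x\in B$, or else $z$-$y$-$r$ is red for $x$; and $s\in B$, or else $(z,x,r)$ is blue for $s$. By Lemma~\ref{types} and~(\ref{clean}), no vertex outside $B$ is partial on $W$. Choose a maximal set $D$ with $W\subseteq D\subseteq B$ such that $D$ is connected in $G$ and in $\overline G$, and no vertex outside $B$ is partial on $D$. As $G$ is prime, some $t\in B-D$ is partial on $D$. By maximality, some $q\notin B$ is partial on $D\cup\{t\}$. If $q$ is complete to $D$, then an edge of $D$ split by $t$ gives a red path for $q$. If $q$ is anticomplete to $D$, then a non-adjacent pair in $D$ on which $t$ is partial gives a blue triple for $q$. Both contradict~(\ref{clean}). This proves~(\ref{yz}).

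\medskip

Every triangle has a flat edge, so we may assume that $xy$ is flat. The vertex $r$ is not in the box of $xy$, or else $x$-$y$-$r$ is red for $z$. The rest of the argument treats $H$ and $H'$ alike, so we may assume that the box of $x,y$ has the parity of $H$. Then the boxes of $r$ and $z$ have the parity of $H'$; in particular $x,y\notin A'$ and $r,z\notin A$. Below we use Lemma~\ref{types} and~(\ref{pair}) without comment.

\medskip

\emph{Case 1: $x,y\notin H$.} Then $x,y$ are anticomplete to $A$, and so complete to $A'$. Thus $r,s\notin A'$. A vertex $q\in A'$ that sees $z$ would be complete to $W$, and $z$-$q$-$r$ would be a red path for $x$ in $H'$. So $z$ has no neighbour in $A'$. Hence $z\notin A'$ and $z$ is complete to $A$. The vertices of $A-\{s\}$ therefore have type $\{r,z\}$. So $r$ is complete to $A$, $s\notin A$, and $s$ is complete to $A'$. Now $w'$ has type $\{r,s,x,y\}$, and \bull{u}{ryw'}{s} is a second bull.

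\medskip

\emph{Case 2: $x,y\in H$.} Then $r$ is partial on $H$ and misses $a,c$. We may assume that $a\neq z$, so $a$ has type $\{x,y\}$ and $s\notin H$. The vertex $b$ sees $r$, or else \bull{b}{axy}{r} is a second bull. So $b$ has type $\{r\}$ or $\{r,z\}$ and misses $s$; in particular $s\notin A'$. If $c\neq z$, then $s$ misses $d$ for the same reason, and if $c=z$, then $s$ sees $c$. By Lemma~\ref{double} or (ii) respectively, $s$ is not partial on $H$. So $s$ is anticomplete to $H$ and complete to $A'$. Hence $r\notin A'$.

Now $r$ misses $w$, or else \bull{a}{brw}{s} is a second bull. So $r$ is anticomplete to $A'$ and complete to $A$, and hence $x\notin A$. Let $q\in A'-\{z\}$. If $q$ sees $x$, then it has type $\{s,x,z\}$, and the non-adjacent vertices $q,r$ cross on $xy$, contrary to~(\ref{clean}). So $x$ misses $q$ and is complete to $A$. Let $p\in A-\{y\}$. It sees $r,x$ and misses $s$, so it has type $\{r,x,y\}$. Then the non-adjacent vertices $r,z$ cross on the edge $px$ of $H$, contrary to~(\ref{clean}). $\Box$

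\section{A colouring algorithm}\label{s:col}

Theorem~\ref{main} extends the colouring method of~\cite{FMV} to all bull-linear Berge graphs, and so to bull-reducible Berge graphs with antiholes. Let $G$ be a bull-linear Berge graph on $n\ge2$ vertices.

If $G$ or $\overline G$ is disconnected, colour the parts recursively and combine the colourings. Otherwise the maximal homogeneous sets and the remaining single vertices partition $V(G)$, and one vertex from each part induces a prime graph $G_0$~\cite{Gal}. Colour each part $H$ recursively, and form $G'$ from $G_0$ by replacing the vertex chosen in $H$ with a clique of size $\chi(H)$. Then $G'$ has at most $n$ vertices, and an optimal colouring of $G'$ translates into one of $G$.

By Theorem~\ref{main}, $G_0$ is transitively orientable, or the complement of such a graph, or bull-free and Berge, or weakly chordal. Replacing vertices with cliques preserves each of these properties, so $G'$ has one of them. We test $G'$ and its complement for a transitive orientation~\cite{Gol}, and we search $G'$ for a bull. In the first case we colour greedily along the orientation. In the second we find a minimum chain partition of the partial order by bipartite matching. In the third we use the algorithm of~\cite{FM} or~\cite{Pen}, and in the remaining case that of~\cite{HHM}. The recursion makes fewer than $n$ such calls, so it runs in polynomial time.

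\end{document}
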